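# Nonunitary gates at the information-theoretic cost of post-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilted measurements on a cluster state realize nonunitary gates, and feedback can raise the success probability of each gate to its individual maximum. We show that in a circuit of many gates this strategy is exponentially far from optimal. A logarithmic-size register shared by all gates reproduces a typical measurement record of any such circuit with vanishing error. For tilt angle $\varepsilon$, it lowers the post-selection exponent per gate from $\ln(1+\sin\varepsilon)\simeq\varepsilon$ to $C\simeq\varepsilon^2/2$, the information capacity of the measurement. The cost then stays finite in the limit of continuous monitoring. Among protocols that run the circuit once per attempt, the exponent $C$ is optimal, even for random monitored circuits of exponential depth. We also determine the optimal exponent for arbitrary nonunitary gates: it is their maximal information gain.

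*Introduction—* Measurement-based quantum computation (MBQC) implements unitary gates deterministically by measuring a cluster state in the $xy$ plane [1]. Azses, Ruhman and Sela showed that bases tilted out of this plane yield nonunitary gates [2]. They gave a feedback chain whose success probability approaches the Terashima–Ueda bound for a single gate [3]. They also asked whether such protocols can lower the post-selection overhead of measurement-induced transitions [4], where one needs several copies of the state belonging to one random measurement record.

In this work we find the optimal exponent of this overhead for protocols that run the circuit once per attempt. We treat the gates collectively and allow an error that vanishes for large circuits. The method requires no knowledge of the input or of the unitary gates. It thus differs from approaches based on classical simulation [5], and it can be combined with amplitude amplification [6].

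When gates act side by side, discarding atypical components is a familiar idea, used in measurement compression [7,8] and quantum rejection sampling [9]. Our contribution is to make it work when unknown unitaries separate the gates, and to prove matching converses. The register we use is related to the compression gadget [10], already applied to projective post-selection in Ref. [6], and to dilations of nonunitary dynamics [11]. Unlike those constructions, it normalizes the circuit below the product of the gate norms. Proofs are given in the Supplemental Material (SM). Logarithms are natural.

*From single gates to records—* For $0<\varepsilon<\pi/2$ and outcome $s\in\{0,1\}$, the elementary pattern of Ref. [2] applies, up to known Pauli operators,

$$
M_s=\sqrt{1-\eta}\,\left(\Pi_s+a^{-1}\Pi_{1-s}\right),\qquad a=\frac{\cos\varepsilon}{1-\sin\varepsilon},\qquad \eta=\frac{1-\sin\varepsilon}{2}. \tag{1}
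$$

Here $\Pi_s=|s\rangle\langle s|$. This is a $Z$ measurement that reports the wrong value with probability $\eta$. A circuit with $V$ such gates and record $\mathbf s=(s_1,\dots,s_V)$ applies

$$
N_{\mathbf s}=U_VM_{s_V}U_{V-1}\cdots U_1M_{s_1}U_0 . \tag{2}
$$

Each $M$ acts on a designated qubit. The unitaries $U_t$ are arbitrary and may depend on $s_1,\dots,s_t$. The input $\psi$ may be entangled with other systems, and the record has Born probability $P(\mathbf s)=\|N_{\mathbf s}\psi\|^2$.

A *single-pass protocol* receives $\mathbf s$ and a fresh copy of $\psi$. It calls each $U_t$ once, in order, as a black box, and may use any ancillas and operations in between. It announces success with probability $p_{\mathbf s}$. Its output then has fidelity $F_{\mathbf s}$ (squared overlap) with $N_{\mathbf s}\psi/\sqrt{P(\mathbf s)}$.

Plain post-selection gives $p_{\mathbf s}=P(\mathbf s)$. Saturating the single-gate bound at every step, as in Ref. [2], gives

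$$
p^{\rm gate}_{\mathbf s}=\frac{P(\mathbf s)}{(1-\eta)^V}=\frac{2^VP(\mathbf s)}{(1+\sin\varepsilon)^V}. \tag{3}
$$

For gates on distinct qubits, $\|N_{\mathbf s}\|^2=(1-\eta)^V$, so no exact implementation of $N_{\mathbf s}$ does better [3].

*A shared counter—* Expand each gate in Eq. (2) using Eq. (1). This gives

$$
N_{\mathbf s}=\sum_{k=0}^Vw_kN^{(k)}_{\mathbf s},\qquad w_k=(1-\eta)^{V/2}a^{-k}, \tag{4}
$$

where $N^{(k)}_{\mathbf s}$ sums the histories containing exactly $k$ "wrong" projectors $\Pi_{1-s_t}$. Equation (3) pays for the largest weight, $w_0$. Yet we will see that almost all of the state comes from $k\approx\eta V$, so it suffices to reproduce the weights near and above that value.

Let $r=1/a$. On a counter with levels $0,\dots,V$, define the unitary

$$
G|0\rangle=r|0\rangle+\sqrt{1-r^2}\,|1\rangle,\qquad G|j\rangle=|j+1\rangle\ \ (0<j<V),\qquad G|V\rangle=\sqrt{1-r^2}\,|0\rangle-r|1\rangle .
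$$

This is Egerváry's dilation of the number $r$ [12]. It satisfies $\langle0|G^j|0\rangle=r^{|j|}$ for $|j|\le V$. For an integer offset $0\le m\le V$, the protocol is:

1. Prepare the counter in $G^{-m}|0\rangle$.
2. Run the circuit, replacing each $M_{s_t}$ by the unitary $\Pi_{s_t}\otimes1+\Pi_{1-s_t}\otimes G$.
3. Measure the counter and accept if it reads $0$.

On success the system has undergone

$$
K_{\mathbf s}=\sum_k a^{-|k-m|}N^{(k)}_{\mathbf s}. \tag{5}
$$

The operator $G$ is a cyclic increment followed by a two-level unitary, so each replacement takes $O(\log V)$ one- and two-qubit gates with ancillas. Steps 1 and 2 are unitary and can therefore be performed by a finite deterministic MBQC pattern [1]. Only the readout of $\lceil\log_2(V+1)\rceil$ qubits is post-selected.

The choice $m=0$ is exact and reproduces Eq. (3). The gain comes from $m>0$. With $h$ the binary entropy and $0<\delta<1$, define

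$$
C=\ln2-h(\eta)=\frac{\varepsilon^2}{2}+O(\varepsilon^4),\qquad x=\sqrt{V\ln(1/\delta)},\qquad \xi=2x\ln a .
$$

**Theorem 1.** *For every input, all unitaries $U_t$ and every offset $m$,*

$$
\sum_{\mathbf s}\|(N_{\mathbf s}-w_mK_{\mathbf s})\psi\|^2=\sum_{k<m}\binom Vk\eta^k(1-\eta)^{V-k}\left(1-a^{-2(m-k)}\right)^2 . \tag{6}
$$

*Choose $m=\max\{0,\lceil\eta V-x\rceil\}$. With Born probability at least $1-\delta$, the record satisfies*

$$
F_{\mathbf s}\ge1-\delta,\qquad p_{\mathbf s}\ge(1-\sqrt\delta)^2\,a^{2m}\,p^{\rm gate}_{\mathbf s}. \tag{7}
$$

*With Born probability at least $1-2\delta$, it satisfies Eq. (7) and also*

$$
p_{\mathbf s}\ge\delta(1-\sqrt\delta)^2\,e^{-VC-\xi}. \tag{8}
$$

The error in Eq. (6) does not depend on the circuit. Taking $\delta=1/V$ gives vanishing error with exponent $C+o(1)$ per gate.

*Examples—* The table lists the worst-case exponents per gate. The last column evaluates them at the angle used in the hardware demonstration of Ref. [2].

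| Method | Exponent | $\varepsilon=0.25$ |
|---|---|---|
| Plain post-selection | $\ln2$ | 0.693 |
| Optimal gate-by-gate feedback [2,3] | $\ln(1+\sin\varepsilon)$ | 0.221 |
| Shared counter | $\ln2-h(\eta)$ | 0.031 |

At this angle, $V=400$ and $\delta=0.01$ give $m=108$. Equation (7) then guarantees a gain above $10^{23}$ over Eq. (3), with fidelity at least $0.99$, on records of total probability at least $0.99$.

Continuous monitoring is the limit $\varepsilon\to0$ at fixed $\Gamma=V\varepsilon^2$. Here $a^{2m}\to\infty$, so Eq. (7) and $p_{\mathbf s}\le1$ force $p^{\rm gate}_{\mathbf s}\to0$ on typical records. In contrast, the right side of Eq. (8) tends to the positive constant

$$
\delta(1-\sqrt\delta)^2\exp\left[-\Gamma/2-2\sqrt{\Gamma\ln(1/\delta)}\right].
$$

Theorem 1 uses only that $\Pi_0$ and $\Pi_1$ are complementary projectors. It therefore also covers the two-qubit $X_1X_2$ gate of Ref. [2]. If the preparation of $\psi$ and all inverse gates are available, amplitude amplification of the counter circuit produces a typical trajectory in $e^{VC/2+O(\sqrt V)}$ runs. Amplifying plain post-selection takes of order $P(\mathbf s)^{-1/2}$ runs [6], which can be $2^{V/2}$.

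*Limits on reducing post-selection—* One might hope to beat $C$ in a deep circuit, where $V$ far exceeds the number of qubits. To test this, start $L$ qubits in $|0\cdots0\rangle$ and apply $T$ layers, so that $V=LT$. Each layer is an independent Haar-random $L$-qubit unitary followed by the gate (1) on every qubit. Averaging over the unitaries, define the mean success probability and the mean fidelity upon success by

$$
\bar p=\mathbb E\sum_{\mathbf s}P(\mathbf s)p_{\mathbf s},\qquad \bar p\,\bar F=\mathbb E\sum_{\mathbf s}P(\mathbf s)p_{\mathbf s}F_{\mathbf s}.
$$

**Theorem 2.** *(i) Let the $V$ gates act on distinct qubits, each forming a Bell pair with an inaccessible reference qubit. Every protocol and every record obey*

$$
p_{\mathbf s}\,(F_{\mathbf s}-2\delta^2)\le2e^{-VC+\xi}.
$$

*(ii) For the random circuit, let $\lambda=(1-\eta)^L$ and $\zeta=(1+\lambda)^{2T}-1$, and assume $\zeta<1$. Every single-pass protocol obeys*

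$$
\bar p\left(\bar F-\frac{2\delta^2+\zeta}{1-\zeta}\right)\le2(1+\zeta)\,e^{-VC+\xi}.
$$

*The counter attains $\bar p\ge(1-\zeta)(1-\delta)^2e^{-VC-\xi}$ and $\bar F\ge(1-\delta^2-\zeta)/(1+\zeta)$.*

The parameter $\zeta$ is small whenever $T\ll(1-\eta)^{-L}$. Throughout this exponentially long range, the best success probability at any fixed required fidelity in $(0,1)$ is $e^{-CLT\pm O(\sqrt{LT})}$.

*Arbitrary nonunitary gates—* Now let $\{M_s\}$ be any finite family of nonzero operators on a finite-dimensional system, with $\sum_sM_s^\dagger M_s=1$. The effects $E_s=M_s^\dagger M_s$ need not commute. With $S$ the von Neumann entropy, Groenewold's information gain [13] and its maximum are

$$
I(\rho)=S(\rho)-\sum_s\pi_s\,S\!\left(M_s\rho M_s^\dagger/\pi_s\right),\qquad \pi_s={\rm Tr}\,\rho E_s,\qquad C=\max_\rho I(\rho).
$$

This $C$ is the entanglement-assisted capacity of the measurement [8]. For Eq. (1) it equals $\ln2-h(\eta)$.

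Let $\rho_*$ be a maximizer, and set $q_s={\rm Tr}\,\rho_*E_s$ and $q(\mathbf s)=\prod_tq_{s_t}$. We show in the SM that $q_{\min}=\min_sq_s>0$. Write

$$
\Delta(R)=\exp\left[-\frac{q_{\min}(R-VC)^2}{12V}\right].
$$

**Theorem 3.** *(i) For $0<R-VC\le3V$, there is a single-pass protocol with finite ancillas whose heralded operators $K_{\mathbf s}$ satisfy, for all inputs and unitaries,*

$$
\sum_{\mathbf s}\left\|\left(N_{\mathbf s}-\sqrt{q(\mathbf s)e^R}\,K_{\mathbf s}\right)\psi\right\|^2\le\Delta(R).
$$

*Consequently, for fixed $\delta$, one has $F_{\mathbf s}\ge1-\delta$ and $p_{\mathbf s}\ge e^{-VC-O(\sqrt V)}$ with Born probability at least $1-2\delta$.*

*(ii) Let the gates act on $V$ separate copies of $\rho_*$, each purified by an inaccessible reference. For $0\le R\le VC$, every protocol satisfies*

$$
\sum_{\mathbf s:\ p_{\mathbf s}\ge e^{-R}}P(\mathbf s)F_{\mathbf s}\le2\Delta(R).
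$$

Thus $C$ is the optimal worst-case post-selection exponent for every such family of gates. The protocol again consists of unitaries and a final readout, so it is realizable in MBQC. We do not bound its gate count.

*Summary and Outlook—* Nonunitary gates can share a single post-selection, whose optimal exponent is the information they extract. For the question raised in Ref. [2], this means that the exponent can be reduced quadratically in the measurement strength. It also means that no single-pass protocol reduces it further for the random circuits of Theorem 2.

The guarantees concern Born-typical records. They do not cover a prescribed atypical sequence, such as the constant record used for imaginary-time evolution. The random-circuit converse leaves open protocols that reuse the unitaries or exploit their description or geometric locality. The effect of noise on the counter also remains to be studied.

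## Supplemental Material

We analyze (A) the counter, (B) the converse bounds for tilted measurements, and (C) arbitrary gates.

### A. The counter: proof of Theorem 1

For $0\le j<V$, the vector $G^j|0\rangle$ is supported on levels $0,\dots,j$ and so has no amplitude on $|V\rangle$. The next application of $G$ therefore multiplies the amplitude of $|0\rangle$ by $r$. Hence $\langle0|G^j|0\rangle=r^j$ for $0\le j\le V$. Negative powers follow because $G$ is real and unitary. Step 2 of the protocol applies $\sum_kN^{(k)}_{\mathbf s}\otimes G^k$, which proves Eq. (5).

Let $N_{\mathbf s}(y)=\sum_ky^kN^{(k)}_{\mathbf s}$. This is the circuit with gates $\Pi_s+y\Pi_{1-s}$. For complex $y,y'$,

$$
\sum_{s=0,1}(\Pi_s+y\Pi_{1-s})^\dagger(\Pi_s+y'\Pi_{1-s})=(1+\bar yy')\,1 .
$$

Sum $N_{\mathbf s}(y)^\dagger N_{\mathbf s}(y')$ over $s_V$, then over $s_{V-1}$, and so on. At each stage a unitary cancels against its adjoint and the sum yields a scalar. The result is $(1+\bar yy')^V\,1$. Comparing coefficients gives

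$$
\sum_{\mathbf s}N^{(k)\dagger}_{\mathbf s}N^{(l)}_{\mathbf s}=\delta_{kl}\binom Vk\,1 . \tag{9}
$$

Histories with different counts therefore do not interfere once the record is summed over.

Equations (4) and (5) give

$$
N_{\mathbf s}-w_mK_{\mathbf s}=\sum_{k<m}w_k\left(1-a^{-2(m-k)}\right)N^{(k)}_{\mathbf s}.
$$

Since $w_k^2=\eta^k(1-\eta)^{V-k}$, Eq. (9) proves Eq. (6). For the stated $m$, the right side of Eq. (6) is at most $\Pr[{\rm Bin}(V,\eta)<\eta V-x]$. By Hoeffding's inequality this is at most $e^{-2x^2/V}=\delta^2$.

For records with $P(\mathbf s)>0$, set $e_{\mathbf s}=\|(N_{\mathbf s}-w_mK_{\mathbf s})\psi\|^2/P(\mathbf s)$. Its Born mean is at most $\delta^2$, so Markov's inequality gives $e_{\mathbf s}\le\delta$ with probability at least $1-\delta$. For such records:

- The distance from the normalized target to the line through $K_{\mathbf s}\psi$ is $\sqrt{1-F_{\mathbf s}}$. Hence $1-F_{\mathbf s}\le e_{\mathbf s}\le\delta$.
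- The triangle inequality gives $p_{\mathbf s}=\|K_{\mathbf s}\psi\|^2\ge(1-\sqrt\delta)^2P(\mathbf s)/w_m^2$.

This proves Eq. (7). Finally, the identity

$$
2^Vw_k^2=\exp[VC+2(\eta V-k)\ln a] \tag{10}
$$

implies $2^Vw_m^2\le e^{VC+\xi}$. Records with $P(\mathbf s)<\delta2^{-V}$ have total probability at most $\delta$, and Eq. (8) follows. ∎

### B. Converse bounds: proof of Theorem 2

For a positive operator $\Omega$, a unit vector $\nu$ and a projector $Q$,

$$
\langle\nu|\Omega|\nu\rangle\le2\,{\rm Tr}\,Q\Omega+2\,\langle\nu|1-Q|\nu\rangle\,{\rm Tr}\,\Omega . \tag{11}
$$

To see this, split $\Omega^{1/2}\nu=\Omega^{1/2}Q\nu+\Omega^{1/2}(1-Q)\nu$. The two terms have norms at most $\sqrt{{\rm Tr}\,Q\Omega}$ and $\sqrt{{\rm Tr}\,\Omega}\,\|(1-Q)\nu\|$.

**Parallel gates.** Let $\nu$ be the normalized target. Its marginal on the references is diagonal, with weight $w_k^2$ on each string at Hamming distance $k$ from $\mathbf s$. Let $\Omega$ be the unnormalized output upon success. The protocol does not touch the references, so their marginal in $\Omega$ is at most $2^{-V}1$.

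Let $Q$ project onto reference strings with $k\le\eta V+x$. By Eq. (10), each such string has weight at least $2^{-V}e^{VC-\xi}$, so there are at most $2^Ve^{-VC+\xi}$ of them. Hoeffding's inequality gives $\langle\nu|1-Q|\nu\rangle\le\delta^2$. Equation (11) becomes

$$
\langle\nu|\Omega|\nu\rangle\le2e^{-VC+\xi}+2\delta^2\,{\rm Tr}\,\Omega . \tag{12}
$$

This proves part (i). Only the two reference marginals were used.

**Random circuits.** Put $d=2^L$ and fix $\mathbf s$. Modify the protocol as follows. At call $t$, store the submitted register as $I_t$ and return one half of a maximally entangled pair, keeping the other half as $O_t$. Call the final output $I_{T+1}$. Let $\Omega_{\mathbf s}$ be the unnormalized state upon success on the chain

$$
I_1,\ O_1,\ I_2,\ O_2,\ \dots,\ O_T,\ I_{T+1}.
$$

Its marginal on $O_1\cdots O_T$ is at most $2^{-V}1$.

Let $U_t$ and $A_t$ be the unitary and the product of measurement operators in layer $t$. Then ${\rm Tr}A_t^\dagger A_t=1$ and $\|A_t\|^2=\lambda$. Define the unit vectors

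$$
u=\bigotimes_tu_t,\qquad u_t=\frac1{\sqrt d}\sum_{i,j}\overline{(U_t)_{ji}}\,|i\rangle_{I_t}|j\rangle_{O_t},\qquad
\nu=|0\rangle_{I_1}\otimes\bigotimes_t\sum_j|j\rangle_{O_t}\otimes A_t|j\rangle_{I_{t+1}} .
$$

By teleportation, the actual unnormalized output of the protocol is $d^{2T}\langle u|\Omega_{\mathbf s}|u\rangle$. The unnormalized target is $d^{T/2}\langle u|\nu\rangle$. The marginal of $\nu$ on $O_1\cdots O_T$ is the same as for parallel gates, so Eq. (12) applies to $\Omega_{\mathbf s}$ and $\nu$.

Write $\mathsf S_X$ for the swap of two copies of the registers $X$. The second Haar moment is [14]

$$
\mathbb E\,(u_tu_t^\dagger)^{\otimes2}=\frac{1+\mathsf S_{I_t}\mathsf S_{O_t}-(\mathsf S_{I_t}+\mathsf S_{O_t})/d}{d^2(d^2-1)} . \tag{13}
$$

Let $Y_{\mathbf s}=\mathbb E[P(\mathbf s)p_{\mathbf s}F_{\mathbf s}]$ and $Z_{\mathbf s}=\mathbb E[P(\mathbf s)p_{\mathbf s}]$. Then

$$
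Y_{\mathbf s}=d^{3T}\,\mathbb E\,{\rm Tr}\left[(\Omega_{\mathbf s}\otimes\nu\nu^\dagger)\left((uu^\dagger)^{\otimes2}\otimes\mathsf S_{I_{T+1}}\right)\right],
$$

and $Z_{\mathbf s}$ is the same expression without the last swap. Inserting Eq. (13) expresses both as

$$
2^{-V}c\sum_X(-1/d)^{n(X)}\,{\rm Tr}\left[\Omega_{\mathbf s,X}\,\nu_X\right],\qquad c=(1-d^{-2})^{-T}.
$$

Here $X$ runs over subsets of the chain, containing $I_{T+1}$ for $Y_{\mathbf s}$ and excluding it for $Z_{\mathbf s}$. The subscript $X$ denotes a marginal, and $n(X)$ counts the bonds $(I_t,O_t)$ cut by $X$.

Each subset is determined by which of the $2T$ bonds it cuts. If it cuts $n'$ bonds of the form $(O_t,I_{t+1})$, then $\|\nu_X\|=\lambda^{n'}$. Since $1/d\le\lambda$, a term with $j$ cuts in total has magnitude at most $\lambda^j\,{\rm Tr}\,\Omega_{\mathbf s}$. All terms with at least one cut therefore contribute at most $\zeta\,{\rm Tr}\,\Omega_{\mathbf s}$. Separating the uncut term gives

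$$
\left|\frac{2^VY_{\mathbf s}}c-\langle\nu|\Omega_{\mathbf s}|\nu\rangle\right|\le\zeta\,{\rm Tr}\,\Omega_{\mathbf s},\qquad
\left|\frac{2^VZ_{\mathbf s}}c-{\rm Tr}\,\Omega_{\mathbf s}\right|\le\zeta\,{\rm Tr}\,\Omega_{\mathbf s}. \tag{14}
$$

Let $\mu=2^{-V}\sum_{\mathbf s}{\rm Tr}\,\Omega_{\mathbf s}$. Summing Eq. (14) over $\mathbf s$ and using Eq. (12) yields

$$
\bar p\ge c(1-\zeta)\mu,\qquad \bar p\,\bar F\le c\left[2e^{-VC+\xi}+(2\delta^2+\zeta)\mu\right].
$$

Eliminating $\mu$ and using $1\le c\le(1+1/d)^T\le1+\zeta$ proves the converse in part (ii).

For the counter, $\Omega_{\mathbf s}=\kappa\kappa^\dagger$, where $\kappa$ is obtained from $\nu$ by replacing each amplitude $w_k$ with $2^{-V/2}a^{-|k-m|}$. Thus $\|\nu-2^{V/2}w_m\kappa\|^2$ equals the right side of Eq. (6), which is at most $\delta^2$. It follows that

$$
{\rm Tr}\,\Omega_{\mathbf s}\ge(1-\delta)^2e^{-VC-\xi},\qquad \langle\nu|\Omega_{\mathbf s}|\nu\rangle\ge(1-\delta^2)\,{\rm Tr}\,\Omega_{\mathbf s}.
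$$

Equation (14) now gives the stated values of $\bar p$ and $\bar F$. ∎

### C. Arbitrary gates: proof of Theorem 3

**Entropic estimates.** These estimates are standard, and we derive them to fix the constants. Let $D$ denote relative entropy. For a distribution $q'$, define

$$
J(\rho,q')=I(\rho)+D(\pi\|q')=S(\rho)-S\Big(\bigoplus_sM_s\rho M_s^\dagger\Big)-\sum_s\pi_s\ln q'_s .
$$

This is concave in $\rho$, because the first two terms form a conditional entropy of the Stinespring dilation. Let $q^{(t)}$ be the outcome distribution of $\rho_t=(1-t)\rho_*+t\rho$. Then

$$
C\ge I(\rho_t)=J(\rho_t,q^{(t)})\ge(1-t)C+tJ(\rho,q^{(t)}).
$$

Hence $J(\rho,q^{(t)})\le C$, and letting $t\to0$ gives $J(\rho,q)\le C$ for every $\rho$. Taking $\rho$ of full rank shows that $q_{\min}>0$.

Working on the support of $\rho$, put $\omega=\bigoplus_s\rho^{1/2}E_s\rho^{1/2}$ and $\tau=\bigoplus_sq_s\rho$. Then $D(\omega\|\tau)=J(\rho,q)$. Let $\omega_i,\tau_j$ be their eigenvalues, with eigenvectors $|i\rangle,|j\rangle$. Define a random variable $X$ that equals $\ln(\omega_i/\tau_j)$ with probability $\omega_i|\langle i|j\rangle|^2$. It satisfies

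$$
\mathbb EX=J(\rho,q),\qquad \mathbb Ee^{X}\le\sum_s\frac{{\rm Tr}\,\rho E_s^2}{q_s}\le\frac1{q_{\min}},\qquad \mathbb Ee^{-X}\le1 .
$$

For $|\gamma|\le1/2$, Taylor's theorem and $X^2\le16e^{-2}e^{|X|/2}$ give $e^{\gamma X}\le1+\gamma X+8e^{-2}\gamma^2e^{|X|}$. Therefore

$$
{\rm Tr}\,\omega^{1+\gamma}\tau^{-\gamma}=\mathbb Ee^{\gamma X}\le\exp\left[\gamma J(\rho,q)+16e^{-2}\gamma^2/q_{\min}\right]. \tag{15}
$$

Note that $16e^{-2}<3$.

**An analytic family of gates.** Fix $0<\gamma\le1/2$, and set $\alpha=1+\gamma$ and $\theta=1/\alpha$.

**Lemma.** *There are bounded continuous matrix functions $B_s(z)$ on the strip $0\le{\rm Re}\,z\le\alpha$, analytic inside it, such that for all real $y$,*

$$
B_s(1)=\frac{M_s}{\sqrt{q_s}},\qquad \|B_s(iy)\|\le1,\qquad \sum_sq_sB_s(\alpha+iy)^\dagger B_s(\alpha+iy)\le e^{\gamma C+3\gamma^2/q_{\min}}\,1 .
$$

The norm estimate (16) below is a finite-dimensional case of interpolation results for conditional $L_p$ spaces, and the factorization argument follows that literature [15]. Its right side corresponds to the sandwiched Rényi quantity governing adaptive channel discrimination [16].

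*Proof.* For tuples $B=(B_s)$, define

$$
|||B|||_p=\Big(\sum_sq_s{\rm Tr}|B_s|^p\Big)^{1/p},\qquad \|B\|_{(0)}=\max_s\|B_s\|,\qquad \|B\|_{(1)}=\Big\|\sum_sq_sB_s^\dagger B_s\Big\|^{1/2}.
$$

Consider bounded analytic families on the strip, continuous up to its boundary, that equal $B$ at $z=1$. The interpolation norm $\|B\|_{(\theta)}$ is the infimum, over these families, of the larger of $\sup_y\|B(iy)\|_{(0)}$ and $\sup_y\|B(\alpha+iy)\|_{(1)}$. We claim that, with $p=2\alpha$,

$$
\|B\|_{(\theta)}\le\max_\rho|||B\rho^{1/p}|||_p . \tag{16}
$$

Use the pairing $\langle\Xi,B\rangle=\sum_sq_s{\rm Tr}\,B_s\Xi_s$. The duals of the two boundary norms are $|||\Xi|||_1$ and ${\rm Tr}(\sum_sq_s\Xi_s\Xi_s^\dagger)^{1/2}$. In finite dimensions, the dual of an interpolation norm is the interpolation norm of the duals [17, Cor. 4.5.2]. It therefore suffices to bound $|\langle\Xi(1),B\rangle|$ for families $\Xi(z)$ whose dual norms are at most $1$ on the respective boundary lines.

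For small $\beta>0$, set $\sigma=1$ on the left line and $\sigma=(\sum_sq_s\Xi_s\Xi_s^\dagger)^{1/2}+\beta1$ on the right line. Both $\sigma$ and $\sigma^{-1}$ are bounded. The Wiener–Masani theorem [18], mapped conformally to the strip, provides a matrix function $g$ such that $g$ and $g^{-1}$ are bounded and analytic, and $gg^\dagger=\sigma$ almost everywhere on the boundary. Put $b_s=g^{-1}\Xi_s$.

- On the left line $g$ is unitary, so $\|g\|_\infty=1$ and $|||b|||_1\le1$.
- On the right line $\|g\|_2^2={\rm Tr}\,\sigma\le1+O(\beta)$, and $|||b|||_2^2={\rm Tr}[\sigma^{-1}\sum_sq_s\Xi_s\Xi_s^\dagger]\le1$.

The three-lines theorem for Schatten norms gives $\|g(1)\|_p\le1+O(\beta)$ and $|||b(1)|||_{p'}\le1$, where $1/p+1/p'=1$. By Hölder's inequality,

$$
|\langle\Xi(1),B\rangle|\le|||Bg(1)|||_p .
$$

Polar decomposition writes $g(1)$ as $\|g(1)\|_p\,\rho^{1/p}$ times a unitary on the right, for some state $\rho$. Letting $\beta\to0$ proves Eq. (16).

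Now take $B_s=M_s/\sqrt{q_s}$. The Araki–Lieb–Thirring inequality [19] states that ${\rm Tr}(YAY)^\alpha\le{\rm Tr}\,A^\alpha Y^{2\alpha}$ for positive $A,Y$ and $\alpha\ge1$. Together with Eq. (15), it gives

$$
|||B\rho^{1/p}|||_p^p=\sum_sq_s^{-\gamma}\,{\rm Tr}\left(\rho^{1/2\alpha}E_s\rho^{1/2\alpha}\right)^\alpha\le{\rm Tr}\,\omega^{1+\gamma}\tau^{-\gamma}<e^{\gamma C+3\gamma^2/q_{\min}}=:\Lambda^{2\alpha}.
$$

So some family has both boundary norms at most $\Lambda$. Multiplying it by $\Lambda^{z-1}$ proves the lemma. ∎

**The protocol.** Let $\mathcal N_{\mathbf s}(z)$ be the circuit (2) with each $M_s$ replaced by $B_s(z)$. Then $\mathcal N_{\mathbf s}(1)=N_{\mathbf s}/\sqrt{q(\mathbf s)}$. Summing over outcomes from last to first, as in Sec. A, gives

$$
\sum_{\mathbf s}q(\mathbf s)\,\|\mathcal N_{\mathbf s}(\alpha+iy)\psi\|^2\le e^{V(\gamma C+3\gamma^2/q_{\min})}. \tag{17}
$$

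The harmonic measure of the strip at $z=1$ has a part $\mu_0$ of mass $1-\theta$ on the left line and a part $\mu_1$ of mass $\theta$ on the right line. Poisson's formula, applied to $e^{R(1-z)/2}\mathcal N_{\mathbf s}(z)$, reads

$$
\mathcal N_{\mathbf s}(1)=e^{R/2}K_{\mathbf s}+\int\mu_1(dy)\,e^{-R(\gamma+iy)/2}\mathcal N_{\mathbf s}(\alpha+iy),\qquad
K_{\mathbf s}=\int\mu_0(dy)\,e^{-iRy/2}\mathcal N_{\mathbf s}(iy).
$$

To implement $K_{\mathbf s}$, prepare a register in a superposition of values $y$ with probabilities $\mu_0/(1-\theta)$. At step $t$, apply the contraction $B_{s_t}(iy)$, controlled by $y$, through a unitary dilation with one flag qubit. At the end apply the phase $e^{-iRy/2}$. Accept, with an additional probability $(1-\theta)^2$, if all flags and the register are found in their initial states. Each $U_t$ is called once, without a control.

Minkowski's inequality and Eq. (17) bound the squared error in Theorem 3(i) by

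$$
\theta^2\exp\left[-\gamma(R-VC)+3\gamma^2V/q_{\min}\right].
$$

For $\gamma=q_{\min}(R-VC)/(6V)\le1/2$, this equals $\theta^2\Delta(R)$.

The functions $B_s(iy)$ are continuous contractions. We can therefore replace $\mu_0$ by a finitely supported measure of the same mass while changing $K_{\mathbf s}$ arbitrarily little, uniformly in $\mathbf s$ and the unitaries. The factor $\theta^2<1$ leaves room for this change, so the register can be finite.

The last assertion of part (i) follows as in Sec. A. Choose $R=VC+O(\sqrt V)$ so that $\Delta(R)=\delta^2$, and use that records with $P(\mathbf s)<\delta q(\mathbf s)$ have total probability at most $\delta$.

**The converse.** Take $\rho=\rho_*$, so that $J(\rho,q)=C$ and $P(\mathbf s)=q(\mathbf s)$. Identify each reference with the transpose of its system. The target's reference marginal is the $\mathbf s$ block of $\omega^{\otimes V}$, divided by $q(\mathbf s)$. If $p_{\mathbf s}\ge e^{-R}$, the reference marginal of the normalized output is at most $e^R\rho_*^{\otimes V}$.

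Apply Eq. (11) to each such record, with a projector $Q_{\mathbf s}$ on the references, and sum. With $Q=\bigoplus_{\mathbf s}Q_{\mathbf s}$,

$$
\sum_{\mathbf s:\ p_{\mathbf s}\ge e^{-R}}P(\mathbf s)F_{\mathbf s}\le2\left[e^R\,{\rm Tr}\,Q\tau^{\otimes V}+{\rm Tr}\,(1-Q)\omega^{\otimes V}\right].
$$

For positive $A,A'$ and $0\le\gamma\le1$, the projector $Q$ onto the positive part of $A-A'$ satisfies ${\rm Tr}(1-Q)A+{\rm Tr}\,QA'\le{\rm Tr}\,A^{1-\gamma}A'^{\gamma}$ [20]. Use this with $A=\omega^{\otimes V}$ and $A'=e^R\tau^{\otimes V}$, for which $Q$ is block diagonal. Equation (15), with $-\gamma$ in place of $\gamma$, bounds the result by

$$
2\exp\left[-\gamma(VC-R)+3\gamma^2V/q_{\min}\right].
$$

Choose $\gamma=q_{\min}(VC-R)/(6V)$. This is at most $1/2$, because $C\le-\sum_sq_s\ln q_s\le\ln(1/q_{\min})$. The bound becomes $2\Delta(R)$. ∎
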